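\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Critical exponents and Kazhdan distance by a covering argument]{Critical exponents of subgroups, a covering lemma, and Kazhdan distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougall proved that the critical exponents of a family of normal subgroups of a convex cocompact group $\Gamma_0$ stay away from $\delta_{\Gamma_0}$ exactly when the Kazhdan distances of the quotients stay away from zero. We give a short elementary proof, which applies to arbitrary subgroups. In the main step, a greedy covering of $\Gamma_0$ bounds the norm of an operator-valued Poincar\'e series by half of itself plus a constant. No symbolic dynamics, boundary measures, ergodic theory or ultralimits are used.
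\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a pinched Hadamard manifold, that is, a complete simply connected Riemannian manifold with sectional curvatures in a compact subset of $(-\infty,0)$. The \emph{critical exponent} of a discrete group $\Gamma$ of isometries of $X$ is
\[
\delta_\Gamma=\limsup_{R\to\infty}\frac1R\log\#\{g\in\Gamma : d(o,go)\le R\},
\]
where $o$ is any point of $X$. A discrete group $\Gamma_0$ is \emph{convex cocompact} if it acts cocompactly on a non-empty closed convex subset of $X$. For non-elementary groups this is equivalent to compactness of the non-wandering set of the geodesic flow, which is the formulation used in \cite{Dougall}. We are concerned with how close $\delta_\Gamma$ can be to $\delta_{\Gamma_0}$ when $\Gamma$ is a subgroup of $\Gamma_0$.

Fix a finite generating set $A$ of $\Gamma_0$. A subgroup $\Gamma$ gives a unitary representation $\rho_\Gamma$ of $\Gamma_0$ on $\ell^2(\Gamma\backslash\Gamma_0)$, defined by $(\rho_\Gamma(g)v)(q)=v(qg)$. Its \emph{Kazhdan distance} from the trivial representation is
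\[
\kappa_\Gamma=\inf_{\|v\|=1}\ \max_{a\in A}\|\rho_\Gamma(a)v-v\|.
\]
If $\Gamma$ is normal, then $\rho_\Gamma$ is the lift of the right regular representation $\pi_{\Gamma_0/\Gamma}$. In that case $\kappa_\Gamma$ is the number written $\kappa_{A/\Gamma}(\pi_{\Gamma_0/\Gamma},\mathds{1})$ in \cite{Dougall}, and it vanishes precisely when $\Gamma_0/\Gamma$ is amenable.

We prove the following. For normal subgroups it is \cite[Theorem 1]{Dougall}.

\begin{theorem}\label{main}
Suppose that $\Gamma_0$ is a convex cocompact group acting on a pinched Hadamard manifold, with finite generating set $A$. Every non-empty collection $\mathcal N$ of subgroups of $\Gamma_0$ satisfies
\[
\sup_{\Gamma\in\mathcal N}\delta_\Gamma<\delta_{\Gamma_0}
\quad\text{if and only if}\quad
\inf_{\Gamma\in\mathcal N}\kappa_\Gamma>0 .
\]
\end{theorem}

When $\Gamma$ has infinite index, $\rho_\Gamma$ has no non-zero invariant vector. We therefore recover the known growth gap.

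\begin{corollary}
If $\Gamma_0$ also has property $\mathrm{(T)}$, then the critical exponents of its subgroups of infinite index are bounded away from $\delta_{\Gamma_0}$.
\end{corollary}

The harder implication is ``if''. Our proof rests on the observation that, when $\kappa_\Gamma>0$, a matrix coefficient of $\rho_\Gamma$ is small somewhere in every ball of a fixed large radius. A set which meets all such balls can be used to cover $\Gamma_0$ by cones, and the total weight of this covering does not depend on the radius. Apart from the standard geometric facts recalled in Section \ref{prelim}, the argument is self-contained.

\section{History and background}

The link between amenability and the growth of normal subgroups goes back to Grigorchuk \cite{Grigorchuk} and Cohen \cite{Cohen} for free groups, and to Brooks \cite{Brooks} in constant curvature. In variable curvature, Roblin \cite{Roblin} proved that $\delta_\Gamma=\delta_{\Gamma_0}$ whenever $\Gamma_0/\Gamma$ is amenable. The converse for convex cocompact $\Gamma_0$ is due to Dougall and Sharp \cite{DougallSharp}, who built on work of Stadlbauer \cite{Stadlbauer}.

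Dougall \cite{Dougall} obtained the uniform statement by coding the geodesic flow with Markov sections and estimating group extended transfer operators. Coulon, Dal'Bo and Sambusetti \cite{CDS} treated arbitrary subgroups, using a coding by horofunctions, twisted transfer operators and ultralimits of Banach spaces.

The work closest to ours is that of Coulon, Dougall, Schapira and Tapie \cite{CDST}, which needs no coding and covers the wider class of strongly positively recurrent actions. We take from it the twisted Poincar\'e series. In \cite{CDST} this series is used to construct an operator-valued Patterson--Sullivan measure, acting on an ultralimit of Hilbert spaces. That measure is differentiated with respect to the classical one, and ergodicity of the Bowen--Margulis current shows that the derivative is constant. Boucher \cite{Boucher} has a related approach through boundary representations.

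Thus neither Theorem \ref{main} nor the removal of normality is new. Our contribution is the direct estimate of Sections \ref{aux} and \ref{bounded}, which replaces these constructions. Several of its ingredients are adapted from elsewhere. Lemma \ref{cone} is a discrete form of Sullivan's shadow lemma \cite{Sullivan79}, proved by the familiar device of inserting a bounded element to prevent cancellation (compare the extension lemma in \cite{Yang}). The selection in Lemma \ref{cover} is that of Vitali's covering lemma, and the use of an averaging operator goes back to Kesten \cite{Kesten}.

The other two steps are variations on known arguments. Section \ref{easy} follows the random walk strategy of \cite{RoblinTapie} and \cite[Appendix B]{CDS}, a uniform version of which appears in \cite{SY}. We carry it out with a positive superharmonic function, in the manner of Sullivan \cite{Sullivan87}. Section \ref{gap} is a submultiplicativity argument, of a kind also used for operator norms in percolation \cite{Hutchcroft}.

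\section{Gromov products and twisted Poincar\'e series}\label{prelim}

Except in Section \ref{deduction}, the convex cocompact group $\Gamma_0$ is assumed to be non-elementary. Put $\delta=\delta_{\Gamma_0}$. It is standard that $0<\delta<\infty$ and that $\Gamma_0$ fixes no point of the visual boundary $\partial X$; see \cite{Bowditch, PPS}. Take $o$ in a closed convex set on which $\Gamma_0$ acts cocompactly, and write
\[
|g|=d(o,go),\qquad (g\cdot h)=\tfrac12\big(|g|+|h|-|g^{-1}h|\big),\qquad P(s)=\sum_{g\in\Gamma_0}e^{-s|g|}.
\]
The sets $\{g:|g|\le R\}$ are finite. For any subgroup $\Gamma$, the series $\sum_{g\in\Gamma}e^{-s|g|}$ converges if $s>\delta_\Gamma$ and diverges if $0\le s<\delta_\Gamma$.

We fix a constant $D>0$ large enough for the following to hold.
\begin{enumerate}
\item[(G1)] If $0\le r\le(g\cdot h)$, then the points at distance $r$ from $o$ on the geodesics $[o,go]$ and $[o,ho]$ are at most $D$ apart.
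\item[(G2)] Every point of every geodesic $[o,go]$ lies within $D$ of the orbit $\Gamma_0o$.
\item[(G3)] We have $|a|\le D$ for all $a\in A$, and for each $x\in\Gamma_0$ there is $a\in A$ with $(x\cdot ax)\le D$.
\end{enumerate}
Here (G1) is the thinness of triangles in negative curvature \cite[Chapter III.H.1]{BH}, and (G2) is immediate from the choice of $o$. If no constant satisfied (G3), there would be $x_n$ with $(x_n\cdot ax_n)\to\infty$ for all $a\in A$. Along a subsequence, $x_no$ would converge to some $\xi\in\partial X$, and each $ax_no$ would converge to the same point. Then every generator would fix $\xi$, which is impossible.

For $g,h,k\in\Gamma_0$ we have Gromov's inequality
\begin{equation}\label{hyp}
(g\cdot k)\ge\min\{(g\cdot h),(h\cdot k)\}-D .
\end{equation}
Indeed, if $r$ denotes the minimum, then two applications of (G1) give $|g^{-1}k|\le(|g|-r)+2D+(|k|-r)$.

Following \cite{CDST}, for $s>\delta$ define the \emph{twisted Poincar\'e series}
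\[
T_{s,\Gamma}=\sum_{g\in\Gamma_0}e^{-s|g|}\rho_\Gamma(g).
\]
It is an operator on $\ell^2(\Gamma\backslash\Gamma_0)$ of norm at most $P(s)<\infty$. Its matrix entries are non-negative, so its norm is the supremum of $\langle T_{s,\Gamma}v,w\rangle$ over non-negative unit vectors $v,w$.

\section{Statement of Main Results}

We show that both conditions in Theorem \ref{main} are equivalent to a third: the twisted series remain bounded as $s$ decreases to $\delta$.

\begin{theorem}\label{series}
Let $\Gamma_0$ be non-elementary and convex cocompact, and let $\mathcal N$ be a non-empty collection of subgroups. Put
\[
M=\sup\big\{\|T_{s,\Gamma}\| : \Gamma\in\mathcal N,\ \delta<s\le\delta+1\big\}.
\]
\begin{enumerate}[(i)]
\item If $\sup_{\Gamma\in\mathcal N}\delta_\Gamma<\delta$, then $\inf_{\Gamma\in\mathcal N}\kappa_\Gamma>0$.
\item If $\inf_{\Gamma\in\mathcal N}\kappa_\Gamma>0$, then $M<\infty$.
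\item If $M<\infty$, then $\sup_{\Gamma\in\mathcal N}\delta_\Gamma<\delta$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{deduction}

For non-elementary $\Gamma_0$, combine the three parts of Theorem \ref{series}. An elementary convex cocompact group is finite, or has a subgroup of finite index generated by a hyperbolic isometry. In that case all the critical exponents are $0$. Moreover each Schreier graph $\Gamma\backslash\Gamma_0$ has at most linear growth, so the normalised indicator functions of suitable balls are almost invariant and $\kappa_\Gamma=0$. Both conditions of the theorem then fail. \qed

\section{Proof of Theorem \ref{series}(i)}\label{easy}

\begin{lemma}\label{conv}
If $\delta/2<s<t$, then there is $L>0$ such that
\[
\sum_{u\in\Gamma_0}e^{-t|u|}e^{-s|gu|}\le Le^{-s|g|}\qquad\text{for all }g\in\Gamma_0 .
\]
\end{lemma}

\begin{proof}
For each integer $0\le j\le|g|$, use (G2) to choose $x_j\in\Gamma_0$ with $x_jo$ within $D$ of the point of $[o,g^{-1}o]$ at distance $j$ from $o$. Given $u$, let $j=\lfloor(g^{-1}\cdot u)\rfloor$. Then $|gu|\ge|g|+|u|-2j-2$, while (G1) gives $|x_j^{-1}u|\le|u|-j+2D$. Hence
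\[
t|u|+s|gu|\ \ge\ s|g|+(t-s)j+(s+t)\big(|x_j^{-1}u|-2D\big)-2s .
\]
Summing over the $u$ with a given $j$, and then over $j$, proves the lemma with
\[
L=\frac{e^{2s+2D(s+t)}\,P(s+t)}{1-e^{s-t}} .
\]
This is finite because $s+t>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}(i)]
Choose $s<t<\delta$ with $s$ greater than both $\delta/2$ and $\sup_{\mathcal N}\delta_\Gamma$, and let $L$ be as in Lemma \ref{conv}. Since $P(t)=\infty$, some finite set $B\subset\Gamma_0$ satisfies $\sum_{u\in B}e^{-t|u|}\ge2L$. Let $N\ge 1$ bound the word lengths of its elements with respect to $A\cup A^{-1}$.

Let $\Gamma\in\mathcal N$ and write $\rho=\rho_\Gamma$. For a coset $q\in\Gamma\backslash\Gamma_0$ put $\phi(q)=\sum_{g\in q}e^{-s|g|}$, which is finite as $s>\delta_\Gamma$. Summing Lemma \ref{conv} over $g\in q$ gives
\[
\sum_{u\in\Gamma_0}e^{-t|u|}\phi(qu)\le L\phi(q).
\]
We now apply Schur's test. For a unit vector $v$, the arithmetic-geometric mean inequality gives
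\begin{align*}
2|\langle\rho(u)v,v\rangle|
&\le\sum_q\Big(|v(q)|^2\frac{\phi(qu)}{\phi(q)}+|v(qu)|^2\frac{\phi(q)}{\phi(qu)}\Big)\\
&=\sum_q|v(q)|^2\,\frac{\phi(qu)+\phi(qu^{-1})}{\phi(q)} .
\end{align*}
As $|u^{-1}|=|u|$, it follows that $\sum_ue^{-t|u|}|\langle\rho(u)v,v\rangle|\le L$. So some $u\in B$ has $|\langle\rho(u)v,v\rangle|\le\frac12$, and then
\[
1\le\|\rho(u)v-v\|\le N\max_{a\in A}\|\rho(a)v-v\|.
\]
Thus $\kappa_\Gamma\ge1/N$ for all $\Gamma\in\mathcal N$.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

The two lemmas of this section concern $\Gamma_0$ alone. Define the \emph{cone} of $y\in\Gamma_0$ by
\[
\mathcal C(y)=\{g\in\Gamma_0:(y\cdot g)\ge|y|-3D\}=\{yu:(y^{-1}\cdot u)\le3D\}.
\]
The two descriptions agree because $(y\cdot yu)+(y^{-1}\cdot u)=|y|$. Note that $y\in\mathcal C(y)$.

\begin{lemma}\label{cone}
For all $y\in\Gamma_0$ and $s>\delta$,
\[
\sum_{g\in\mathcal C(y)}e^{-s|g|}\ge\tfrac12e^{-sD}e^{-s|y|}P(s).
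\]
\end{lemma}

\begin{proof}
Let $x=y^{-1}$, and use (G3) to choose $a\in A$ with $(x\cdot ax)\le D$. We claim that, for each $u\in\Gamma_0$, at least one of $yu$ and $yau$ lies in $\mathcal C(y)$. Otherwise $(x\cdot au)>3D$ and $(au\cdot ax)\ge(u\cdot x)-|a|>2D$, so that \eqref{hyp} gives $(x\cdot ax)>D$, a contradiction.

Both $|yu|$ and $|yau|$ are at most $|y|+|u|+D$, and each element of $\mathcal C(y)$ arises from at most two values of $u$. Summing over $u$ proves the lemma.
\end{proof}

Call $Y\subset\Gamma_0$ \emph{$R$-dense} if for each $g\in\Gamma_0$ there is $y\in Y$ with $|g^{-1}y|\le R$. The next lemma is modelled on a rooted tree, where one would take $Z$ to be the points of $Y$ with no proper ancestor in $Y$. What matters is that neither the bound in (a) nor the constant $10D$ in (b) depends on $R$.

\begin{lemma}[Covering lemma]\label{cover}
Every $R$-dense set $Y\subset\Gamma_0$ has a subset $Z$ such that:
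\begin{enumerate}[(a)]
\item $\sum_{z\in Z}e^{-s|z|}\le2e^{sD}$ for all $s>\delta$;
\item each $g\in\Gamma_0$ can be written as $g=zu$, where $z\in Z$ and
\[
|g|\ge|z|+|u|-10D\qquad\text{or}\qquad|u|\le3R+2D .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
List the elements $y$ of $Y$ in order of non-decreasing $|y|$. Keep an element if its cone is disjoint from the cones of all elements kept so far, and let $Z$ be the set of elements kept. Their cones are pairwise disjoint, so Lemma \ref{cone} gives
\[
P(s)\ge\tfrac12e^{-sD}P(s)\sum_{z\in Z}e^{-s|z|},
\]
which proves (a).

Given $g$, choose $y\in Y$ with $|g^{-1}y|\le R$. Then $(y\cdot g)\ge|y|-R$. By construction there is $z\in Z$, possibly $y$ itself, with $|z|\le|y|$ and $\mathcal C(z)\cap\mathcal C(y)\ne\varnothing$. Applying \eqref{hyp} with a point of this intersection gives $(z\cdot y)\ge|z|-4D$. A second application gives
\[
(z\cdot g)\ge\min\{|z|-5D,\ |y|-R-D\}.
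\]
Put $u=z^{-1}g$, so that $|u|=|z|+|g|-2(z\cdot g)$. If the minimum is the first term, then $|u|\le|g|-|z|+10D$. If it is the second, then $|u|\le3R+2D$, because $|z|\le|y|$ and $|g|\le|y|+R$.
\end{proof}

\section{Proof of Theorem \ref{series}(ii)}\label{bounded}

Let $0<\kappa\le1$ be a lower bound for $\kappa_\Gamma$ over $\mathcal N$. Put
\[
C=e^{(\delta+1)D},\qquad\epsilon=\tfrac14C^{-11}.
\]
Let $n$ be the least positive integer with $\big(1-\kappa^2/(4\#A)\big)^{n/2}\le\epsilon$, and put
\[
R=nD,\qquad K=\sum_{|u|\le3R+2D}e^{(\delta+1)|u|}.
\]
We prove that $M\le4CK$. Fix $\Gamma\in\mathcal N$ and $\delta<s\le\delta+1$, and write $\rho=\rho_\Gamma$ and $T=T_{s,\Gamma}$. Let $v,w$ be non-negative unit vectors, and consider
\[
Y=\big\{y\in\Gamma_0:\langle\rho(y)Tv,w\rangle\le\epsilon\|T\|\big\}.
\]

We first check that $Y$ is $R$-dense. Let $Q=\frac1{\#A}\sum_{a\in A}\frac12(I+\rho(a))$. For any unit vector $f$, convexity and the parallelogram law give
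\[
\|Qf\|^2\le\frac1{\#A}\sum_{a\in A}\Big(1-\tfrac14\|\rho(a)f-f\|^2\Big)\le1-\frac{\kappa^2}{4\#A}.
\]
Hence $\|Q^n\|\le\epsilon$, and $\langle\rho(g)Q^nTv,w\rangle\le\epsilon\|T\|$ for every $g\in\Gamma_0$. The left side is a convex combination of numbers $\langle\rho(gu)Tv,w\rangle$ with $|u|\le R$. So one of these elements $gu$ belongs to $Y$.

Now take $Z\subset Y$ from Lemma \ref{cover}, and write each $g$ as $zu$ according to part (b). In the first case of (b) we have $e^{-s|g|}\le C^{10}e^{-s|z|}e^{-s|u|}$. In the second case we use the triangle inequality, in the form $e^{-s|g|}\le e^{-s|z|}e^{s|u|}$. Since $0\le\langle\rho(g)v,w\rangle\le1$ for all $g$, we obtain
\begin{align*}
\langle Tv,w\rangle
&=\sum_{g\in\Gamma_0}e^{-s|g|}\langle\rho(g)v,w\rangle\\
&\le\sum_{z\in Z}e^{-s|z|}\Big(C^{10}\sum_{u\in\Gamma_0}e^{-s|u|}\langle\rho(zu)v,w\rangle+K\Big)\\
&=\sum_{z\in Z}e^{-s|z|}\Big(C^{10}\langle\rho(z)Tv,w\rangle+K\Big)\\
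&\le2C\big(C^{10}\epsilon\|T\|+K\big)\ =\ \tfrac12\|T\|+2CK .
\end{align*}
The last inequality uses $Z\subset Y$ and Lemma \ref{cover}(a). Taking the supremum over $v$ and $w$ gives $\|T\|\le\frac12\|T\|+2CK$. As $\|T\|$ is finite, $\|T\|\le4CK$. \qed

\section{Proof of Theorem \ref{series}(iii)}\label{gap}

We keep the notation $C=e^{(\delta+1)D}$. For $g\in\Gamma_0$, let $m(g)=\lfloor|g|/(3D)\rfloor$. For $1\le i\le m(g)$, use (G2) to choose $x_i\in\Gamma_0$ with $x_io$ within $D$ of the point of $[o,go]$ at distance $3Di$ from $o$. These elements are distinct. Each choice of $k\ge0$ indices $i_1<\dots<i_k$ therefore gives a different factorisation $g=g_0g_1\cdots g_k$, determined by $g_0\cdots g_{j-1}=x_{i_j}$ for $1\le j\le k$. By the triangle inequality it satisfies
\[
|g_0|+\dots+|g_k|\le|g|+2Dk .
\]

Let $\Gamma\in\mathcal N$ and $\delta<s\le\delta+1$. Let $v$ be the indicator function of the trivial coset, so that $\langle\rho_\Gamma(g)v,v\rangle$ is $1$ for $g\in\Gamma$ and $0$ otherwise. Counting only the factorisations above, we find
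\[
M^{k+1}\ge\langle T_{s,\Gamma}^{k+1}v,v\rangle
=\sum_{\substack{g_0,\dots,g_k\in\Gamma_0:\\ g_0\cdots g_k\in\Gamma}}e^{-s(|g_0|+\dots+|g_k|)}
\ge\sum_{g\in\Gamma}\binom{m(g)}{k}C^{-2k}e^{-s|g|}.
\]
Divide by $(2M)^k$ and sum over $k\ge0$. The binomial theorem gives
\[
2M\ge\sum_{g\in\Gamma}\Big(1+\frac1{2MC^2}\Big)^{m(g)}e^{-s|g|}
\ge e^{-3D\eta}\sum_{g\in\Gamma}e^{-(s-\eta)|g|},
\]
where $\eta=\frac1{3D}\log\big(1+\frac1{2MC^2}\big)>0$. Hence $\delta_\Gamma\le\max\{s-\eta,0\}$. Letting $s$ decrease to $\delta$, we conclude that $\sup_{\Gamma\in\mathcal N}\delta_\Gamma\le\max\{\delta-\eta,0\}<\delta$. \qed

\begin{remark}
The proof is effective. In Section \ref{bounded} we have $R=O(\kappa^{-2})$ and $K\le e^{2(\delta+1)(3R+2D)}P(\delta+1)$. So there is $c>0$, depending only on $X$, $\Gamma_0$ and $A$, such that $\delta_{\Gamma_0}-\delta_\Gamma\ge\exp(-c/\kappa^2)$ whenever $\kappa_\Gamma\ge\kappa$ and $0<\kappa\le1$.
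\end{remark}

\end{document}
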